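\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}
\newcommand{\fii}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cmax}{\lambda_{\max}}
\newcommand{\cmin}{\lambda_{\min}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Exponential separation of self-conformal systems via cross-ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

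\begin{abstract}
Extending a theorem of B\'ar\'any, Kolossv\'ary, and Troscheit, K\"aenm\"aki proved that a conformal iterated function system is strongly exponentially separated if its pre-Schwarzian cocycle distinguishes words. In dimensions one and two he obtained separation modulo M\"obius maps from the Schwarzian cocycle. We prove both statements by one short argument, independent of the dimension, which compares two compositions at three or four points. We also give short proofs of his genericity theorems. In the plane these need no assumption on the domains, which answers one of his questions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Exponential separation and its verification}

Hochman \cite{Hochman} showed that a self-similar set on the line has the expected dimension if distinct compositions of length $n$ are at least $c^n$ apart. Rapaport \cite{Rapaport} proved the corresponding result for analytic systems on the line, and Feng and Rapaport \cite{FR} for holomorphic systems in the plane, under natural non-degeneracy assumptions. A way to verify the separation for non-linear systems on the line was found by B\'ar\'any, Kolossv\'ary, and Troscheit \cite[Theorem~1.5]{BKT}. K\"aenm\"aki \cite{K} extended their criterion to all dimensions and added a version modulo M\"obius maps, treating the plane, the line, and the dimensions $d\ge3$ by different means. Our main purpose is to replace these arguments by a single elementary one.

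\subsection{Separation by the two cocycles}

The setting is that of \cite{K}. A map from a domain of $\R^d$ to $\R^d$ is \emph{conformal} if it is real-analytic and its derivative is everywhere a positive multiple of an orthogonal matrix. For $d=2$ we identify $\R^2$ with $\CC$ and require the map to be holomorphic. Fix a bounded domain $\Omega\subset\R^d$, a domain $\Omega'\supset\ol\Omega$, and $\II=\{1,\ldots,N\}$ with $N\ge2$. A \emph{conformal iterated function system} is a tuple $\Phi=(\fii_i)_{i\in\II}$ of conformal maps on $\Omega'$ such that $\fii_i(\ol\Omega)\subset\Omega$ and $\|D\fii_i(x)\|<1$ for $x\in\ol\Omega$. The least and the greatest of these norms are denoted by $\cmin$ and $\cmax$. For a function $h$ we write $\|h\|=\sup_{\ol\Omega}|h|$.

For a finite word $\iii=i_1\cdots i_n\in\II^*$ put $f_\iii=\fii_{i_n}\circ\cdots\circ\fii_{i_1}$. Given a group $G$ of M\"obius maps, $\Phi$ satisfies the \emph{strong exponential separation condition modulo $G$} if there is $c>0$ such that
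\begin{equation}\label{eq:sesc}
  \|f_\iii-M\circ f_\jjj\|\ge c^n
\end{equation}
for all $n\ge1$, all distinct $\iii,\jjj\in\II^n$, and all $M\in G$. The norm is infinite if the pole of $M$ lies in $f_\jjj(\ol\Omega)$. Similarities and M\"obius maps may reverse orientation. The case $M=\mathrm{id}$ is the \emph{strong exponential separation condition}. The order of composition does not matter here, since reversal permutes $\II^n$.

The \emph{pre-Schwarzian} of a conformal map $f$ and, for $d\le2$, its \emph{Schwarzian} are
\begin{equation*}
  T_f(x)=\nabla\log\|Df(x)\|\qquad\text{and}\qquad S_f=\frac{f'''}{f'}-\frac32\biggl(\frac{f''}{f'}\biggr)^2.
\end{equation*}
For finite words put $T_\iii=T_{f_\iii}$ and $S_\iii=S_{f_\iii}$. For infinite words take the limit along the prefixes $\iii|_n$, which exists by \eqref{eq:series} below. (In the plane, \cite{K} uses the complex conjugate of $T_\iii$, which makes no difference.) Write $\Sigma=\II^\N\cup\II^*$ and
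\begin{equation*}
  Z=\{(\iii,\jjj)\in\Sigma^2 : |\iii|=|\jjj|\ge1\text{ and }i_1\ne j_1\}.
\end{equation*}

\begin{theorem}\label{thm:main}
The following hold for every conformal iterated function system $\Phi$ on $\Omega\subset\R^d$.
\begin{enumerate}
  \item If $\|T_\iii-T_\jjj\|>0$ for all $(\iii,\jjj)\in Z$, then $\Phi$ satisfies the strong exponential separation condition, even modulo similarities.
  \item If $d\le2$ and $\|S_\iii-S_\jjj\|>0$ for all $(\iii,\jjj)\in Z$, then $\Phi$ satisfies it modulo M\"obius maps.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.1]{K}, where the hypotheses are imposed on all pairs of distinct words of equal length. Separation modulo similarities is obtained in \cite{K} for $d=2$.

The proof runs as follows. After a common prefix is removed, we must compare two maps indexed by a pair in $Z$ on a ball of exponentially small radius $r$. By compactness and analyticity, their cocycles differ by at least $r^K$ somewhere in that ball, with $K$ fixed. Near such a point the two maps distort a ratio of distances, or a cross-ratio, by different amounts. Post-composition by $M$ does not change that quantity, and \eqref{eq:sesc} follows.

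\subsection{Generic separation}

The other two main results of \cite{K} also have short proofs, which we include. Let $\mathcal S$ be the space of systems with the given $\Omega$, $\Omega'$, and $\II$, equipped with the metric $\max_i\|\fii_i-\psi_i\|_{\mathcal C^2(\ol\Omega)}$. Let $\mathcal G_T$ and, for $d\le2$, $\mathcal G_S$ consist of the systems satisfying the first and the second hypothesis of Theorem~\ref{thm:main}, respectively.

\begin{theorem}\label{thm:generic}
The sets $\mathcal G_T$ and $\mathcal G_S$ are open in $\mathcal S$.
\begin{enumerate}
  \item If $d\le2$, then $\mathcal G_S$ is dense. Hence the strong exponential separation condition holds, modulo M\"obius maps, on an open and dense subset of $\mathcal S$.
  \item If $d\ge3$, then separation modulo M\"obius maps always fails. A system lies in the closure of $\mathcal G_T$ provided that $\cmax<N^{-2/d}$, each $\fii_i$ is bounded on $\Omega'$, and
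  \begin{equation}\label{eq:higher}
    \min_i\|T_{\fii_i}\|>\frac4\rho\sqrt{\frac{\cmax}{1-\cmax}},\qquad\text{where }\rho=\min_i\dist(\fii_i(\ol\Omega),\partial\Omega).
  \end{equation}
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.2]{K}, whose planar case assumes that $\Omega$ is a Jordan domain and $\Omega'$ is simply connected. Part (1) answers affirmatively the question on multiply connected domains that closes \cite[Section~10]{K}.

\subsection{Dimension in the plane}

Let $X$ be the attractor of $\Phi$, and let $s(\Phi)$ be the zero of the pressure $s\mapsto\lim_n\frac1n\log\sum_{\iii\in\II^n}\|f_\iii'\|^s$. For a positive probability vector $\mathbf p$, let $\mu_{\mathbf p}$ be the self-conformal measure, $H(\mathbf p)=-\sum_ip_i\log p_i$, and $\chi(\mathbf p)=-\sum_ip_i\int\log|\fii_i'|\,d\mu_{\mathbf p}$. The assumptions on the domains disappear from \cite[Theorem~1.3]{K} as well.

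\begin{theorem}\label{thm:dim}
Let $d=2$, and let $\mathcal S'\subset\mathcal S$ consist of the systems whose maps are injective on $\ol\Omega$. On an open and dense subset of $\mathcal S'$ we have, for all positive probability vectors $\mathbf p$,
\begin{equation}\label{eq:dim}
  \dim_{\mathrm H}X=\min\{2,s(\Phi)\}\qquad\text{and}\qquad\dim\mu_{\mathbf p}=\min\{2,H(\mathbf p)/\chi(\mathbf p)\}.
\end{equation}
\end{theorem}

\subsection{Organization of the paper}

Sections~\ref{sec:cocycles} and~\ref{sec:separation} contain the whole proof of Theorem~\ref{thm:main} and a comparison with the earlier proofs. Theorem~\ref{thm:generic} is proved in Section~\ref{sec:generic}, and Theorem~\ref{thm:dim} is deduced from it and from \cite{FR} in Section~\ref{sec:dim}. No result of \cite{BKT} or \cite{K} is assumed.

\section{The pre-Schwarzian and Schwarzian cocycles}\label{sec:cocycles}

This section writes the cocycles as series and records their regularity. The material is standard; compare \cite[Section~2]{BKT} and \cite[Section~4]{K}. To treat both cocycles at once, we let $P=T$ with weight $w=1$, or $P=S$ with weight $w=2$ and $d\le2$. Balls $B(x,r)$ are closed. Until the end of Section~\ref{sec:separation}, the constants in $O(\,\cdot\,)$ depend only on the system.

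\subsection{Series along words}

Put $f^*h=(Df)^\top(h\circ f)$ if $w=1$ and $f^*h=(f')^2(h\circ f)$ if $w=2$. Then $P_{g\circ f}=f^*P_g+P_f$ for conformal $f$ and $g$. For $S$ this is the classical chain rule. For $T$ it is the logarithmic gradient of the identity $\|D(g\circ f)(x)\|=\|Dg(f(x))\|\,\|Df(x)\|$. By induction,
\begin{equation}\label{eq:series}
  P_\iii=\sum_{k=1}^{|\iii|}f_{\iii|_{k-1}}^*P_{\fii_{i_k}}.
\end{equation}
The $k$th term is $O(\cmax^k)$ on $\ol\Omega$, so the formula extends to infinite words. We give $\Sigma$ the metric in which distinct words have distance $2^{-|\iii\land\jjj|}$, where $\iii\land\jjj$ is their longest common prefix. Then $\Sigma$ is compact and finite words are isolated. The set $Z$ is closed in $\Sigma^2$, hence compact.

\subsection{Regularity}

We need the analyticity of the sums \eqref{eq:series} and a form of bounded distortion. Both come from Cauchy's estimates on a complex neighborhood of $\ol\Omega$.

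\begin{lemma}\label{lem:regular}
There is $\eps>0$ with the following properties.
\begin{enumerate}
  \item Each $P_\iii$, $\iii\in\Sigma$, extends real-analytically to the open $\eps$-neighborhood of $\ol\Omega$. For every multi-index $\alpha$, the map $\iii\mapsto\partial^\alpha P_\iii$ is continuous in the norm $\|\cdot\|$.
  \item We have $\|D^kf_\iii(y)\|=O(\|Df_\iii(x)\|)$ for $\iii\in\II^*$, $1\le k\le4$, and $x,y\in\ol\Omega$ with $|x-y|\le\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\R^d$ as a subset of $\CC^d$ if $w=1$, and of $\CC$ if $w=2$. Let $U$ be the open $2\eps$-neighborhood of $\ol\Omega$ in this complex space, and fix $\lambda\in(\cmax,1)$. For small $\eps$, all $\fii_i$ and $P_{\fii_i}$ extend holomorphically to a neighborhood of $\ol U$, with $\|D\fii_i(z)\|\le\lambda$ on $U$. If $x\in\ol\Omega$ and $|z-x|<2\eps$, integration along the segment gives $|\fii_i(z)-\fii_i(x)|\le\lambda|z-x|$. Thus $\fii_i(U)\subset U$, and the $k$th term of \eqref{eq:series} is holomorphic and $O(\lambda^k)$ on $U$. So $P_\iii$ is holomorphic on $U$, and $\sup_U|P_\iii-P_\jjj|=O(\lambda^{|\iii\land\jjj|})$. Cauchy's estimates give (1).

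With $x$ and $z$ as above, their images $x_k$ and $z_k$ under $f_{\iii|_k}$ satisfy $|z_k-x_k|<2\eps\lambda^k$. Hence $\|D\fii_i(z_k)\|\le(1+O(\lambda^k))\|D\fii_i(x_k)\|$. Norms of derivatives are submultiplicative along the orbit of $z$ and multiplicative along that of $x$, so $\|Df_\iii(z)\|=O(\|Df_\iii(x)\|)$. Cauchy's estimates give (2).
\end{proof}

\section{Separation in every dimension}\label{sec:separation}

Theorem~\ref{thm:main} rests on two lemmas. The first finds a point where two cocycles differ by a definite amount. The second recovers the cocycle of a map from its values at $w+2$ points.

\subsection{A lower bound on small balls}

A compact family of nonzero analytic functions has bounded order of vanishing. We use this familiar principle in the following form.

\begin{lemma}\label{lem:ball}
If $\|P_\iii-P_\jjj\|>0$ for all $(\iii,\jjj)\in Z$, then there is an integer $K\ge1$ such that
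\begin{equation*}
  \max_{B(y,r)}|P_\iii-P_\jjj|\ge r^K
\end{equation*}
for all $(\iii,\jjj)\in Z$ and all balls $B(y,r)\subset\Omega$ with $0<r\le1/K$.
\end{lemma}

\begin{proof}
Otherwise, for each $k$ there are a pair $(\iii_k,\jjj_k)\in Z$ and a ball $B(y_k,r_k)\subset\Omega$ with $r_k\le1/k$ on which $h_k=P_{\iii_k}-P_{\jjj_k}$ satisfies $|h_k|<r_k^k$. Along a subsequence, $y_k\to y\in\ol\Omega$ and $(\iii_k,\jjj_k)\to(\iii,\jjj)\in Z$. Put $h=P_\iii-P_\jjj$.

Fix a multi-index $\alpha$, and form the iterated difference quotient of $h_k$ at $y_k$ of order $\alpha$ and step $s_k=r_k/(|\alpha|+1)$. Its modulus is at most $(2/s_k)^{|\alpha|}r_k^k$, which tends to $0$. By the fundamental theorem of calculus it is also an average of values of $\partial^\alpha h_k$ in $B(y_k,r_k)$, so it tends to $\partial^\alpha h(y)$ by Lemma~\ref{lem:regular}(1). Thus $h$ vanishes to infinite order at $y$. Since $h$ is real-analytic on a connected neighborhood of $\ol\Omega$, it vanishes identically, contrary to the hypothesis.
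\end{proof}

\subsection{Ratios and cross-ratios}

Given a map $f$ and $x,v\in\R^d$, write $z_j=f(x+jv)$ for $j=-1,\ldots,w$. When these points are finite and distinct, put
\begin{equation*}
  R_f(x,v)=
  \begin{cases}
    \log\dfrac{|z_1-z_0|}{|z_0-z_{-1}|}, &\text{if }w=1,\\[3ex]
    2\log\dfrac{4\,|z_0-z_{-1}|\,|z_2-z_1|}{|z_1-z_{-1}|\,|z_2-z_0|}, &\text{if }w=2.
  \end{cases}
\end{equation*}
Let $G$ be the group of similarities if $w=1$ and the M\"obius group if $w=2$. Similarities preserve ratios of distances, and M\"obius maps of either orientation preserve absolute cross-ratios. Therefore
\begin{equation}\label{eq:invariance}
  R_{M\circ f}(x,v)=R_f(x,v)
\end{equation}
for every $M\in G$ whose pole is not among the $z_j$.

For a value $p$ of the cocycle, write $p[v]=\langle p,v\rangle$ if $w=1$ and $p[v]=\re(pv^2)$ if $w=2$. In both cases
\begin{equation}\label{eq:direction}
  \max_{|v|=t}|p[v]|=|p|\,t^w.
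\end{equation}
It is classical that the Schwarzian measures the infinitesimal distortion of cross-ratios; see \cite{OT,Teplinsky}. The next lemma is this fact and its analogue for $T$, with errors uniform in the word.

\begin{lemma}\label{lem:ratio}
There are $C,t_0>0$ such that the following holds whenever $\iii\in\II^*$, $0<|v|\le t_0$, and $B(x,2|v|)\subset\Omega$. The points $z_j=f_\iii(x+jv)$, $j=-1,\ldots,w$, are at least $\frac12\cmin^{|\iii|}|v|$ apart, and
\begin{equation*}
  \bigl|R_{f_\iii}(x,v)-P_\iii(x)[v]\bigr|\le C|v|^{w+1}.
\end{equation*}
\end{lemma}

\begin{proof}
Write $f=f_\iii$ and $L=\|Df(x)\|\ge\cmin^{|\iii|}$, and take $t_0\le\eps/2$. By Lemma~\ref{lem:regular}(2), the derivatives of $f$ of orders one to four are $O(L)$ on $B(x,2|v|)$. Taylor's formula gives $|z_j-z_k|=L|v|(|j-k|+O(|v|))$, which proves the first claim for small $t_0$.

Let $w=1$. Differentiating the identity $|Df(x)v|^2=\|Df(x)\|^2|v|^2$ with respect to $x$ in the direction $v$ gives $\langle Df(x)v,D^2f(x)(v,v)\rangle=L^2|v|^2\langle T_f(x),v\rangle$. Hence
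\begin{equation*}
  |z_{\pm1}-z_0|^2=\bigl|Df(x)v\pm\tfrac12D^2f(x)(v,v)+O(L|v|^3)\bigr|^2=L^2|v|^2\bigl(1\pm\langle T_f(x),v\rangle+O(|v|^2)\bigr).
\end{equation*}
Since $T_f(x)=O(1)$, taking logarithms proves the estimate.

Let $w=2$, and put $a_2=f''(x)/(2f'(x))$ and $a_3=f'''(x)/(6f'(x))$. Both are $O(1)$, and $a_3-a_2^2=S_f(x)/6$. For $j\ne k$,
\begin{align*}
  \log\frac{z_j-z_k}{(j-k)vf'(x)}&=\log\bigl(1+a_2(j+k)v+a_3(j^2+jk+k^2)v^2+O(|v|^3)\bigr)\\
  &=q_j+q_k+\tfrac16jk\,S_f(x)v^2+O(|v|^3),
\end{align*}
where $q_j=a_2jv+(a_3-\frac12a_2^2)j^2v^2$. Add this identity for $(j,k)=(0,-1),(2,1)$ and subtract it for $(j,k)=(1,-1),(2,0)$. The $q_j$ cancel, and the products $jk$ contribute $0+2+1-0=3$. Twice the real part of the result reads $R_f(x,v)=\re(S_f(x)v^2)+O(|v|^3)$.
\end{proof}

\subsection{Separation modulo the group}

The two lemmas now give both parts of the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
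Put $b=\cmin/2$. Choose $r_0\in(0,1]$ so small that $\Omega$ contains a ball of radius $r_0$ and that $\|D\fii_i(z)-D\fii_i(x)\|\le b$ whenever $x\in\ol\Omega$ and $|z-x|\le r_0$. Then $\fii_i(B(x,r))\supset B(\fii_i(x),br)$ for $x\in\ol\Omega$ and $r\le r_0$. Indeed, for $y$ in the latter ball, $z\mapsto z+D\fii_i(x)^{-1}(y-\fii_i(z))$ is a contraction of $B(x,r)$ into itself. By induction, $f_\kkk(\Omega)$ contains a ball of radius $b^{|\kkk|}r_0$ for every $\kkk\in\II^*$. With the constants of Lemmas~\ref{lem:ball} and~\ref{lem:ratio}, put
\begin{equation*}
  a=\min\{br_0/3,\ 1/K,\ t_0,\ 1/(2C+1)\}.
\end{equation*}

Two distinct words of length $n$ have the form $\kkk\iii$ and $\kkk\jjj$ with $(\iii,\jjj)\in Z$. Let $M\in G$ and $\eta=\|f_{\kkk\iii}-M\circ f_{\kkk\jjj}\|$, which we may assume to be finite. Put $r=a^n$ and $t=r^{K+1}$. The set $f_\kkk(\Omega)\subset\Omega$ contains a ball $B(y,3r)$. Since $f_{\kkk\iii}=f_\iii\circ f_\kkk$ and $f_{\kkk\jjj}=f_\jjj\circ f_\kkk$, we have
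\begin{equation}\label{eq:close}
  |f_\iii-M\circ f_\jjj|\le\eta\qquad\text{on }B(y,3r).
\end{equation}
By Lemma~\ref{lem:ball} and \eqref{eq:direction}, there are $x\in B(y,r)$ and $v$ with $|v|=t$ such that $|P_\iii(x)[v]-P_\jjj(x)[v]|\ge r^Kt^w$. As $B(x,2t)\subset B(y,3r)$, the invariance \eqref{eq:invariance} and Lemma~\ref{lem:ratio} give
\begin{equation}\label{eq:gap}
  |R_{f_\iii}(x,v)-R_{M\circ f_\jjj}(x,v)|\ge r^Kt^w-2Ct^{w+1}=(r^{-1}-2C)\,t^{w+1}\ge t^3.
\end{equation}

The points $f_\iii(x+jv)$ are at least $\delta=\frac12\cmin^nt$ apart. By \eqref{eq:close}, replacing $f_\iii$ with $M\circ f_\jjj$ moves each of them by at most $\eta$. If $\eta\le\delta/4$, the logarithm of each mutual distance therefore changes by at most $4\eta/\delta$, and the left side of \eqref{eq:gap} is at most $32\eta/\delta$. Thus $\eta\ge\delta t^3/32$, and this also holds if $\eta>\delta/4$. We conclude that
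\begin{equation*}
  \eta\ge\cmin^nt^4/64\ge\bigl(\cmin a^{4(K+1)}/64\bigr)^n,
\end{equation*}
which is \eqref{eq:sesc}.
\end{proof}

\subsection{Comparison with the earlier proofs}

The following remark separates what is inherited from what has changed.

\begin{remark}
Removing the common prefix and combining compactness of the word space with the identity theorem are ideas of \cite{BKT}, and the two cocycles in this generality are those of \cite{K}. Bounded order of vanishing plays a similar role for analytic parameter families in \cite{Hochman}.

Both \cite{BKT} and \cite{K} suppose that two compositions are super-exponentially close and differentiate their difference. In \cite{BKT} this takes repeated Taylor estimates and Fa\`a di Bruno's formula. In \cite[Sections~5--7]{K} the argument divides into five cases. The plane requires differentiation estimates at each weight and a separate argument against orientation-reversing $M$. The line is reduced to the plane by the two-constants theorem, with a Wronskian identity to handle the pole of $M$. The case $d\ge3$ uses Liouville's theorem, estimates on poles, and a Landau-type inequality.

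Above, $M\circ f_\jjj$ is only evaluated, at no more than four points, and $M$ drops out by \eqref{eq:invariance}. Its pole and its orientation therefore need no attention. Lemma~\ref{lem:ball} concerns real balls, so no lower bound has to be carried back from a complex neighborhood. None of the tools just listed is needed.
\end{remark}

\section{Genericity}\label{sec:generic}

We prove the assertions of Theorem~\ref{thm:generic} in turn. Note that a tuple of conformal maps on $\Omega'$ belongs to $\mathcal S$ once it is close enough in $\mathcal C^2(\ol\Omega)$ to a member of $\mathcal S$.

\subsection{Openness}

It suffices to see that a coincidence of cocycles survives a passage to the limit.

\begin{proposition}\label{prop:open}
The sets $\mathcal G_T$ and $\mathcal G_S$ are open.
\end{proposition}

\begin{proof}
Let $\Phi_m\to\Phi$ in $\mathcal S$, and suppose that $P^{\Phi_m}_{\iii_m}=P^{\Phi_m}_{\jjj_m}$ on $\ol\Omega$ with $(\iii_m,\jjj_m)\in Z$. We may assume that these pairs converge to $(\iii,\jjj)\in Z$. The maps of $\Phi_m$, their derivatives, and their pre-Schwarzians converge uniformly on $\ol\Omega$, because $T_f=\frac1d\nabla\log|\det Df|$. So the series \eqref{eq:series} for $T^{\Phi_m}_{\iii_m}$ converge term by term under a common geometric majorant, and $T^{\Phi_m}_{\iii_m}\to T^\Phi_\iii$ uniformly.

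If $d\le2$, then $\ol{T_f}=f''/f'$, and hence $S_\kkk=\partial_1\ol{T_\kkk}-\frac12\ol{T_\kkk}^{\,2}$ for finite words $\kkk$. The identity extends to infinite words by Lemma~\ref{lem:regular}(1). It follows that $S^{\Phi_m}_{\iii_m}\to S^\Phi_\iii$ as distributions on $\Omega$. The same applies to $\jjj_m$, so for either cocycle $P^\Phi_\iii=P^\Phi_\jjj$ on $\Omega$, and by continuity on $\ol\Omega$. Thus the complement of $\mathcal G_P$ is closed.
\end{proof}

\subsection{Density on the line and in the plane}

As observed in \cite[Section~10]{K}, only the first term of \eqref{eq:series} notices a perturbation concentrated near $\partial\Omega$. There this feeds a transversality argument. We use instead that a $\mathcal C^2$-small perturbation can make the first term as large as we please. It then dominates the tail, as in the criterion of \cite[Proposition~1.8]{BKT}. Perturbing by post-composition with entire functions makes the topology of the domains irrelevant.

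\begin{proposition}\label{prop:dense}
If $d\le2$, then $\mathcal G_S$ is dense in $\mathcal S$. If $d=2$, then $\mathcal G_S\cap\mathcal S'$ is dense in $\mathcal S'$.
\end{proposition}

\begin{proof}
Fix $\Phi\in\mathcal S$, a number $\lambda\in(\cmax,1)$, and a compact set $Y\subset\Omega$ whose interior contains every $\fii_i(\ol\Omega)$. Put $Q=(1+\max_i\|S_{\fii_i}\|)/(1-\lambda^2)$, and choose $0<A_1<\cdots<A_N$ with $\cmin^2A_{i+1}>A_i+2Q$. Let $\zeta_i$ be a point of $\fii_i(\ol\Omega)$ with the largest real part. For $m\ge1$ define
\begin{equation*}
  g_i(z)=\zeta_i+\int_{\zeta_i}^z\exp\bigl(A_im^{-2}e^{m(u-\zeta_i)}\bigr)\,du\qquad\text{and}\qquad\psi_i=g_i\circ\fii_i.
\end{equation*}
The function $g_i$ is entire, has no critical points, and preserves $\R$ if $d=1$. So $\psi_i$ is conformal on $\Omega'$. On the half-plane $\re z\le\re\zeta_i$, which contains $\fii_i(\ol\Omega)$, we have uniformly as $m\to\infty$
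\begin{equation*}
  g_i'=1+O(m^{-2}),\qquad\frac{g_i''}{g_i'}=\frac{A_i}{m}e^{m(z-\zeta_i)},\qquad S_{g_i}=A_ie^{m(z-\zeta_i)}+O(m^{-2}).
\end{equation*}
Hence $\Psi=(\psi_i)_{i\in\II}$ tends to $\Phi$ in $\mathcal C^2(\ol\Omega)$. For large $m$ we have $\psi_i(\ol\Omega)\subset Y$ and $\|\psi_i'\|\le\lambda$. Moreover $\re g_i'>0$ on the half-plane, so $g_i$ is injective there, and $\Psi\in\mathcal S'$ if $\Phi\in\mathcal S'$.

By the chain rule,
\begin{equation*}
  E_i:=S_{\psi_i}-S_{\fii_i}=A_i(\fii_i')^2e^{m(\fii_i-\zeta_i)}+O(m^{-2})\qquad\text{on }\ol\Omega.
\end{equation*}
Thus $\cmin^2A_i-o(1)\le\|E_i\|\le A_i+o(1)$, so for large $m$ we have $\|E_i-E_j\|>2Q$ whenever $i\ne j$. Since $\fii_i$ is an open map, $\re\fii_i<\re\zeta_i$ on the compact set $Y$, and hence $|E_i|\le1$ on $Y$ for large $m$. In the series \eqref{eq:series} for $S^\Psi_\iii$, every term after the first evaluates some $S_{\psi_i}$ at a point of $Y$. Therefore $\|S^\Psi_\iii-E_{i_1}\|\le Q$ for all nonempty $\iii\in\Sigma$. For $(\iii,\jjj)\in Z$ we obtain $\|S^\Psi_\iii-S^\Psi_\jjj\|\ge\|E_{i_1}-E_{j_1}\|-2Q>0$, so $\Psi\in\mathcal G_S$.
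\end{proof}

Together with Theorem~\ref{thm:main}, the last two propositions prove Theorem~\ref{thm:generic}(1).

\subsection{Density in higher dimensions}

We keep the perturbation and the count of \cite[Section~11]{K}. The shortcut is that \eqref{eq:higher} gives the inverse maps a Lipschitz constant below $\frac12$ outside $\Omega$. The usual transversality argument for translations, going back to Falconer \cite{Falconer} and Solomyak \cite{Solomyak}, then applies directly.

By Liouville's theorem \cite{Blair}, a conformal map of a domain in $\R^d$, $d\ge3$, is the restriction of a M\"obius map. Write $\iota(x)=x/|x|^2$, so that $|\iota(x)-\iota(y)|=|x-y|/(|x||y|)$. A M\"obius map with finite pole $p$ has the form $f(x)=b+sO\iota(x-p)$ with $s>0$ and $O$ orthogonal. It satisfies
\begin{equation}\label{eq:mobius}
  \|Df(x)\|=\frac{s}{|x-p|^2},\qquad T_f(x)=-2\iota(x-p),\qquad f^{-1}(y)=p+sO^{-1}\iota(y-b).
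\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:generic}(2)]
The M\"obius map $M=\fii_1\circ\fii_2^{-1}$ violates \eqref{eq:sesc}, which proves the first claim.

Let $\Phi$ satisfy the stated conditions. By \eqref{eq:higher}, no $\fii_i$ is a similarity. Let $p_i$, $b_i$, and $s_i$ be its parameters, and put $g_i=\fii_i^{-1}$ and $D_i=\dist(p_i,\ol\Omega)=2/\|T_{\fii_i}\|$. Evaluating at a point of $\ol\Omega$ nearest to $p_i$ and using \eqref{eq:higher}, we get
\begin{equation*}
  s_i\le\cmax D_i^2<\frac{\rho^2}4\qquad\text{and}\qquad\dist(b_i,\fii_i(\ol\Omega))\le\frac{s_i}{D_i}\le\cmax D_i<\frac\rho2\sqrt{\cmax(1-\cmax)}\le\frac\rho4.
\end{equation*}
So $b_i$ is at distance at least $3\rho/4$ from $F=\R^d\setminus\Omega$. By \eqref{eq:mobius}, $g_i$ is bounded and $\frac49$-Lipschitz on $F$.

Fix $\lambda\in(\cmax,N^{-2/d})$. For $t=(t_i)_{i\in\II}\in\R^{Nd}$, let $\Phi_t$ consist of the maps $x\mapsto\fii_i(x-t_i)$. Boundedness gives $p_i\notin\ol{\Omega'}$. Hence for $t$ in a small ball $V$ about $0$ we have $\Phi_t\in\mathcal S$, and the $k$th term of \eqref{eq:series} for $T^{\Phi_t}_\iii$ is $O(\lambda^k)$ uniformly in $t$. Also $\Phi_t\to\Phi$ as $t\to0$. The inverse maps $t_i+g_i$ send $F\cup\{\infty\}$ into a fixed bounded subset of $F$. This subset therefore contains the poles $p_\iii(t)$ of all nonempty finite compositions of $\Phi_t$, since
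\begin{equation}\label{eq:poles}
  p_{i\kkk}(t)=t_i+g_i(p_\kkk(t)),\qquad p_\varnothing(t)=\infty.
\end{equation}

If every $t_i$ moves by at most $\delta$, then by induction these poles move by at most $\frac95\delta$, and the term $g_i(p_\kkk(t))$ in \eqref{eq:poles} by at most $\frac45\delta$. Let $(\iii,\jjj)\in Z$ be a pair of finite words. Adding $h\in\R^d$ to $t_{i_1}$ and $-h$ to $t_{j_1}$, within $V$, then changes $p_\iii-p_\jjj$ by at least $2|h|-\frac85|h|=\frac25|h|$. By Fubini's theorem, the set $\{t\in V : |p_\iii(t)-p_\jjj(t)|\le u\}$ has Lebesgue measure $O(u^d)$, uniformly in the pair.

Suppose that $t\in V$ and $\Phi_t\notin\mathcal G_T$, and let $n\ge1$. Truncating a coincident pair gives $(\iii,\jjj)\in Z$ of length at most $n$ with $\|T^{\Phi_t}_\iii-T^{\Phi_t}_\jjj\|=O(\lambda^n)$. For any $x\in\Omega$, \eqref{eq:mobius} then yields
\begin{equation*}
  |p_\iii(t)-p_\jjj(t)|=\tfrac12|x-p_\iii(t)|\,|x-p_\jjj(t)|\,|T^{\Phi_t}_\iii(x)-T^{\Phi_t}_\jjj(x)|=O(\lambda^n).
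\end{equation*}
There are $O(N^{2n})$ such pairs, so these $t$ lie in a set of measure $O((N^2\lambda^d)^n)$, which tends to $0$. Thus $\Phi_t\in\mathcal G_T$ for almost every $t\in V$, and in particular for arbitrarily small $t$.
\end{proof}

\section{Dimension of planar sets and measures}\label{sec:dim}

The deduction of Theorem~\ref{thm:dim} follows \cite[Section~12]{K}. It uses the next result, in which the fixed point of a nonempty composition exists and is unique in $\ol\Omega$.

\begin{theorem}[Feng and Rapaport {\cite[Corollary~1.7]{FR}}]\label{thm:FR}
Let $\Phi$ be a conformal iterated function system on a bounded domain $\Omega\subset\CC$ whose maps are injective on some domain containing $\ol\Omega$. Assume that the maps have no common fixed point, that some finite composition has non-real derivative at its fixed point, and that for some $c>0$ and infinitely many $n$ we have $\|f_\iii-f_\jjj\|\ge c^n$ for all distinct $\iii,\jjj\in\II^n$. Then \eqref{eq:dim} holds for every positive probability vector.
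\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $x_1$ be the fixed point of $\fii_1$. By uniqueness and compactness it depends continuously on the system. Hence, by Proposition~\ref{prop:open}, the set
\begin{equation*}
  \mathcal U=\{\Phi\in\mathcal G_S\cap\mathcal S' : \fii_1'(x_1)\notin\R\text{ and }\fii_2(x_1)\ne x_1\}
\end{equation*}
is open in $\mathcal S'$. Any member of $\mathcal G_S\cap\mathcal S'$ can be moved into $\mathcal U$ by following $\fii_1$ with an arbitrarily small rotation about $x_1$ and $\fii_2$ with an arbitrarily small translation. So $\mathcal U$ is dense in $\mathcal S'$ by Proposition~\ref{prop:dense}. A continuous, locally injective map that is injective on a compact set is injective on a neighborhood of that set. Together with Theorem~\ref{thm:main}, this shows that Theorem~\ref{thm:FR} applies to every member of $\mathcal U$.
\end{proof}

\end{document}
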